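\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\parskip \medskipamount

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\dtv}[2]{d_{\mathrm{TV}}\left(#1,#2\right)}

\begin{document}

\title{Mixing time of the random walk on Kleinberg's directed small-world network}
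\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Kleinberg's small-world network every vertex of $\Z_n^d$ sends one extra directed edge to a random vertex, chosen with probability proportional to distance to the power $-r$. Dyer, Galanis, Goldberg, Jerrum and Vigoda asked how the non-reversible random walk on this graph behaves. We show that at the navigable exponent $r=d$ the mixing time is
$\exp\big((c_d+o(1))(\log n/\log\log n)^{1/d}\big)$ with an explicit constant $c_d$, although the walk mixes in polylogarithmic time from almost every vertex. For $r<d$ we prove cutoff at an explicit multiple of $\log n$, with a Gaussian profile, and for $r>d$ we show that the mixing time is at least a power of $n$.
\end{abstract}

\section{Introduction}

The subject of this paper is the random walk on the following random directed graph.

\begin{definition}\label{def:graph}
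Fix an integer $d\ge1$ and a real number $r\ge0$. Let $V=\Z_n^d$ and write $|x-y|$ for the graph distance on this torus. Independently for each $x\in V$ choose a vertex $\eta(x)\ne x$, with $\pr{\eta(x)=y}$ proportional to $|x-y|^{-r}$. The \emph{directed small-world network} $G=G^{(n)}$ is the multigraph in which each $x$ has $2d+1$ outgoing edges: the \emph{lattice edges} to $x\pm e_1,\dots,x\pm e_d$ and the \emph{long-range edge} to $\eta(x)$.
\end{definition}

Kleinberg~\cite{K} introduced this model in 2000, on a square grid, and proved that decentralised routing in polylogarithmic time is possible exactly when $r$ equals the dimension. Martel and Nguyen~\cite{MN} showed that the diameter has order $\log n$ for $r\le d$.

Random walks were taken up by Dyer, Galanis, Goldberg, Jerrum and Vigoda~\cite{DGGJV}, who worked on the torus, as we do, but with undirected long-range edges. For $d=2$ they proved that the lazy walk has mixing time $\Theta(\log n)$ if $r<2$, $O((\log n)^4)$ if $r=2$ and $n^{\Omega(1)}$ if $r>2$. In 2026, Baran, Hermon, \v{S}arkovi\'c, Sly and Sousi~\cite{BHSSS} showed that for $r=d\ge3$ the undirected model has mixing time of order $\log n$ and no cutoff.

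The introduction of~\cite{DGGJV} poses the directed model as ``a challenging open question'', since the walk is not reversible and even its stationary distribution is hard to understand. The conductance and hitting time arguments of~\cite{DGGJV,BHSSS} use reversibility or an explicit stationary distribution, and we know of no earlier result on the mixing time of the directed model. The closest non-reversible results concern random edges without geometry. Bordenave, Caputo and Salez~\cite{BCS1,BCS2} proved cutoff for sparse random digraphs and stochastic matrices. Dubail~\cite{D} proved cutoff from a typical state for mixtures of permuted chains, and gave an example in which the worst state is slower.

Here we establish the directed counterpart of the phase transition of~\cite{DGGJV}, in every dimension, and with sharp constants for $r\le d$. At $r=d$ the orientation changes the answer: the mixing time exceeds every power of $\log n$.

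The statements need three definitions. Throughout, $N=n^d$.

\begin{definition}\label{def:walk}
Let $p=\frac1{2d+1}$ for the simple random walk and $p=\frac1{4d+2}$ for the lazy one. The walk $X$ follows iid \emph{instructions}, independent of $G$. Each of the $2d$ instructions `move by $\pm e_i$' has probability $p$, so does the instruction `jump', which takes the walk from $x$ to $\eta(x)$, and the remaining probability goes to `stay'. We call $x$ the \emph{source} of this jump. Let $\tau_k$ be the time of the $k$th jump and $\tau_0=0$. Let $\xi_k\in\Z^d$ be the sum of the lattice moves between times $\tau_{k-1}$ and $\tau_k$, and let $g$ be the law of $\xi_1$.
\end{definition}

\begin{definition}
Let $P$ be the transition matrix of $X$ given $G$. It is irreducible, and we write $\pi$ for its stationary distribution. With $d_{\mathrm{TV}}$ standing for total variation distance, $\tmix(\eps)$ is the least $t$ for which $\max_x\dtv{P^t(x,\cdot)}{\pi}\le\eps$.
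\end{definition}

\begin{definition}
Let $K=\{\theta\in\R^d:\sum_i\cosh\theta_i\le d+\frac12\}$ and consider the norm $\|z\|=\max_{\theta\in K}\theta\cdot z$ on $\R^d$. Let $v_d$ be the volume of its unit ball and set
\[
\rho:=\left(\frac{\log N}{v_d\log\log n}\right)^{1/d}.
\]
\end{definition}

Each of the four theorems below holds for both the simple and the lazy walk.

\begin{maintheorem}\label{thm:critical}
Let $r=d$. For all $\eps,\delta\in(0,1)$, with high probability
\[
e^{(1-\delta)\rho}\quad\le\quad\tmix(\eps)\quad\le\quad e^{(1+\delta)\rho}.
\]
\end{maintheorem}

In the plane this reads $\tmix(\eps)=\exp\big((\sqrt{2/v_2}+o(1))\sqrt{\log n/\log\log n}\big)$, where $v_2\approx3.33$. A vanishing fraction of the starting vertices is responsible for this.

\begin{maintheorem}\label{thm:typical}
Let $r=d$. There is a constant $A$ such that for $s=(\log n)^A$ we have
\[
\frac1N\sum_{x\in V}\dtv{P^s(x,\cdot)}{\pi}\quad\to\quad0\qquad\text{in probability.}
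\]
\end{maintheorem}

\begin{maintheorem}\label{thm:sub}
Let $0\le r<d$. Define positive constants $\h=p\,\E{-\log g(\xi_1)}$ and $\V=p\,\mathrm{Var}(\log g(\xi_1)+\h\tau_1)$, and let $t_*=\frac{\log N}{\h}$ and $s_*=\frac{\sqrt{\V t_*}}{\h}$. Then for every $c\in\R$,
\[
\max_{x\in V}\left|\dtv{P^{t_*+cs_*}(x,\cdot)}{\pi}-\Phi(-c)\right|\quad\to\quad0\qquad\text{in probability,}
\]
where $\Phi$ is the standard normal distribution function.
\end{maintheorem}

\begin{maintheorem}\label{thm:super}
Let $r>d$. For every $\eps\in(0,1)$, with high probability $\tmix(\eps)\ge n^{\min\{r-d,1\}}/(\log n)^2$.
\end{maintheorem}

Cutoff for $r<d$ is conjectured in~\cite{BHSSS} for the undirected model with $d\ge3$. Theorem~\ref{thm:sub} is the directed analogue, and does not imply that conjecture.

\subsection{Notation}

The uniform distribution on $V$ is $\U$, and $B(R)=\{z\in\Z^d:\|z\|\le R\}$, so that $|B(R)|=(1+o(1))v_dR^d$ as $R\to\infty$. The symbols $\mathbb P$ and $\mathbb E$ average over both the graph and the instructions. We abbreviate `with high probability' to whp. Constants $C$ may change from line to line, $f\lesssim f'$ means $f\le Cf'$, and $\asymp$ means that this holds in both directions. We take $n$ large and ignore rounding.

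It is convenient to allow loops. Let $q$ be the probability measure on $V$ with weights proportional to $|z|^{-r}$ at $z\ne0$ and to $(dn)^{-r}$ at $0$. From now on $\eta(x)-x$ has law $q$. Since $q(0)=\min q\le\frac1N$, there are no loops with probability at least $\frac14$, and conditioning on this gives the graph of Definition~\ref{def:graph}. So it suffices to prove the theorems with loops allowed.

\subsection{Overview}

Theorem~\ref{thm:critical} is the main result, and it rests on two propositions. The first bounds transition probabilities from below without any reference to $\pi$.

\begin{proposition}\label{prop:minor}
Let $r=d$. There are a constant $C$, a deterministic time $t_1\lesssim\log n$, a high probability event $\Omega$ and a random probability measure $\nu$ on $V$ for which the following holds. For $R\in[1,2\rho]$ let $S_R$ be the set of vertices $x$ that do not satisfy
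\begin{equation}\label{eq:minor}
P^{t_1}(x,y)\quad\ge\quad e^{-R-C\sqrt R}(\log n)^{-C}\nu(y)\qquad\text{for all }y\in V.
\end{equation}
Then for every $x$ and every such $R$,
\[
\pr{\Omega,\ x\in S_R}\quad\le\quad\left(\frac{C(\log\log n)^2}{\log n}\right)^{|B(R)|}+\frac{2}{N^2}.
\]
\end{proposition}

\begin{proposition}\label{prop:trap}
Let $r=d$, $\delta\in(0,\frac14)$ and $R=(1-\delta)\rho$. Whp there is a vertex $x$ such that $\pi(x+B(R))=o(1)$, while given $G$ the walk from $x$ stays in $x+B(R)$ for $e^{(1-3\delta)R}$ steps with probability $1-o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Proposition~\ref{prop:trap} gives $\tmix(\eps)\ge e^{(1-4\delta)\rho}$ whp. For the upper bound take $R=(1+\delta)\rho$ in Proposition~\ref{prop:minor}. The bound there becomes $N^{-(1+\delta)^d+o(1)}+2N^{-2}=o(1/N)$, so whp $S_R$ is empty. As $\log\log n=o(\rho)$, all rows of $P^{t_1}$ then dominate $e^{-(1+\delta+o(1))\rho}\nu$. Thus any two walks can be coupled to meet with probability at least $e^{-(1+\delta+o(1))\rho}$ in each block of $t_1$ steps. It follows that whp
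\begin{equation}\label{eq:mixed}
\max_x\dtv{P^t(x,\cdot)}{\pi}=o(1)\qquad\text{for }t\ge e^{(1+2\delta)\rho}.
\end{equation}
Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

The idea behind Proposition~\ref{prop:minor} is taken from the work of Baran and \v{S}arkovi\'c~\cite{BS} on twisted hypercubes, which builds on~\cite{BHSSS}. The random edges are coloured green, red and blue. The red edges spread the walk over more than $\sqrt N$ vertices. The blue edges are sparse and uniformly random, and are revealed last. They glue two spread-out pieces of trajectory together, by a concentration argument that goes back to Ben-Hamou and Salez~\cite{BHS}.

In~\cite{BS} the second piece is a walk run backwards from the target, the total time is random, and the conclusion passes through hitting times. Without reversibility we have to arrange things differently. We run the second piece forwards from a uniform vertex and let it define $\nu$. We also glue at a whole range of times, which lets us make the total time $t_1$ deterministic.

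The other ingredient is a sharp estimate on the cost of reaching a vertex from which the gluing works. A long-range edge stays within polylogarithmic distance with probability $(\log n)^{-1+o(1)}$. So somewhere in $G$ there are about $\log N/\log\log n$ neighbouring vertices whose edges all point inwards. Such a set resembles the traps of random walks in random environment (see~\cite{S}). It must be left along lattice edges, and making a displacement $z$ without jumping costs about $e^{-\|z\|}$, which explains the value of $\rho$. To show that no other obstruction is worse, we prove that every slightly larger ball contains an edge that opens onto a large binary tree.

Theorem~\ref{thm:sub} uses the same gluing, now with a positive density of blue edges, together with the exploration by path weights of~\cite{BCS1}.

\subsection{Organisation}

Section~\ref{sec:prelim} sets up the colouring and two basic estimates. Proposition~\ref{prop:minor} is proved in Sections~\ref{sec:nice} and~\ref{sec:minor}, and Proposition~\ref{prop:trap} in Section~\ref{sec:trap}. Sections~\ref{sec:typical}, \ref{sec:sub} and~\ref{sec:super} contain the proofs of Theorems~\ref{thm:typical}, \ref{thm:sub} and~\ref{thm:super}. In Sections~\ref{sec:nice} to~\ref{sec:typical} we always have $r=d$.

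\section{The colouring and two basic estimates}\label{sec:prelim}

Summing $|z|^{-r}$ over spheres shows that for $z\ne0$ and $D\subseteq V$,
\begin{align}
&q(z)\asymp\frac1{|z|^d\log n},\qquad Nq(0)\asymp\frac1{\log n},\qquad q(D)\lesssim\frac{\log(2+|D|)}{\log n}&&\text{if }r=d,\label{eq:qcrit}\\
&Nq(0)\asymp1,\qquad q(D)\lesssim(|D|/N)^{1-r/d}&&\text{if }r<d.\label{eq:qsub}
\end{align}
Let $\beta=(\log n)^{-2}$ if $r=d$, and let $\beta>0$ be a small constant if $r<d$, so that $\beta\le\frac12Nq(0)$. Write $q=\beta\U+(1-\beta)q'$. We declare each vertex $x$, together with its long-range edge, \emph{blue} with probability $\beta$, independently. If $x$ is blue then $\eta(x)$ is uniform, and otherwise $\eta(x)-x$ has law $q'$. We regard the colours as part of $G$. Let $\F$ be generated by the set of blue vertices and the non-blue edges. Given $\F$, the endpoints of the blue edges are iid and uniform.

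When $r=d$ a non-blue long-range edge is \emph{red} if its length is at least $n^{0.9}$, and \emph{green} otherwise. By~\eqref{eq:qcrit}, the edge from a given vertex is red with probability at least a constant $c_0>0$, and it is red with a prescribed endpoint with probability at most $N^{-0.9}$.

We use the Chernoff bound in the following form. If $Y$ is a sum of independent variables with values in $[0,b]$ and $\E Y=\mu>0$, then
\begin{equation}\label{eq:chernoff}
\pr{Y\le\mu-u}\quad\le\quad\exp\left(-\frac{u^2}{2b\mu}\right)\qquad\text{for }u>0.
\end{equation}

\begin{lemma}\label{lem:fresh}
\begin{enumerate}
\item[(a)] Fix the colours and long-range edges of the vertices in a set $D$ arbitrarily. Let $h(z)$ be the probability, averaged over the rest of $G$, that the walk from $z$ visits $D$ by time $s$. Then $h$ does not depend on the fixed values, and $\sum_zh(z)\le|D|(s+1)$.
\item[(b)] We have $\E{\sum_y(\U P^s(y))^2}\le(s+1)^2/N$.
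\item[(c)] For the walk started from $\U$, consider an event determined by its positions and instructions up to time $s$ and the colours of the vertices it visits. The probability $M$ of this event given $G$ satisfies $\mathrm{Var}(M)\le(s+1)^2/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
No edge out of $D$ is used before the first visit to $D$, so in (a) we may average over all of $G$. Translation invariance then gives $\sum_z\mathbb P_z(X_i=y)=1$ for all $i$ and $y$, and we sum over $i\le s$ and $y\in D$.

For (b) and (c) run two walks from $\U$, independent given $G$, and let $D$ be the range of the first up to time $s$. By (a) the second visits $D$ by time $s$ with probability at most $(s+1)^2/N$. This gives (b). Trajectories of the second walk that avoid $D$ have the same probability as in an independent copy of $G$. Hence $\E{M^2}\le\E M^2+(s+1)^2/N$.
\end{proof}

The second estimate is an instance of Cram\'er's exponential tilting.

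\begin{lemma}\label{lem:green}
\begin{enumerate}
\item[(a)] For $z\in\Z^d$, the probability that the lattice moves add up to $z$ at some time before the first jump is at most $e^{-\|z\|}$.
\item[(b)] For $R\ge1$ and $z\in B(R)$ there is a time $j(z)\le CR$ with $\pr{\xi_1=z,\ \tau_1=j(z)}\ge e^{-R-C\sqrt R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for $z=0$. Otherwise choose $\theta\in\partial K$ with $\theta\cdot z=\|z\|$. Give each lattice move $e$ the weight $pe^{\theta\cdot e}$ and give `stay' the weight $1-(2d+1)p$. Since $\theta\in\partial K$, these weights form a probability distribution. A sequence of instructions with no jump and total displacement $y$ has original probability $e^{-\theta\cdot y}$ times its tilted probability. Summing over the sequences that end on first reaching $z$ gives (a).

The tilted mean $m=2p(\sinh\theta_i)_{i\le d}$ is an outer normal of $K$ at $\theta$, and so is $z$. Hence $z=km$ for some $k>0$, and $k\le CR$ because $|m|$ is bounded below on $\partial K$. By Chebyshev's inequality, $\lceil k\rceil$ tilted steps end within distance $C\sqrt R$ of $z$ with probability at least $\frac12$. These sequences have total original probability at least $e^{-R-C\sqrt R}$. Extending each by a shortest path to $z$ and a jump costs a factor of at least $p^{C\sqrt R+1}$. Thus $\pr{\xi_1=z,\ \tau_1\le CR}\ge e^{-R-C\sqrt R}$. Choosing the most likely time loses a factor $CR$, which we absorb by increasing $C$.
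\end{proof}

\section{Estimates regarding nice trajectories}\label{sec:nice}

Let $t_0=C_0\log n$, with $C_0$ so large that $(1-c_0p^2)^{\lfloor t_0/2\rfloor}\le\frac1N$.

\begin{definition}
The \emph{landing points} of a trajectory are its starting point and the endpoints of its jumps, listed with multiplicity. A trajectory of length $s\le3t_0$ is \emph{nice} if it crosses no blue edge and its landing points are at pairwise distance more than $10t_0$. Let $H_s(z,y)$ be the probability, given $G$, that the walk from $z$ is nice up to time $s$ and $X_s=y$. Set
\[
\widehat H_s(z,y):=H_s(z,y)\one_{\{H_s(z,y)\le N^{-0.6}\}},\qquad m_s(z):=\sum_{b\text{ blue}}\widehat H_s(z,b).
\]
\end{definition}

These quantities are $\F$-measurable. The walk is always within distance $3t_0$ of its latest landing point. Consequently,
\begin{equation}\label{eq:apart}
\begin{gathered}
\text{the current position of a nice trajectory and the sources of its past jumps}\\
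\text{are at pairwise distance more than }4t_0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:spread}
For all $z$ and $s\in[t_0,3t_0]$ we have $\E{\sum_yH_s(z,y)^2}\le N^{-0.8}$.
\end{lemma}

\begin{proof}
Run a walk $X$ from $z$ for $s$ steps, and then a second walk $X'$ from $z$ with independent instructions. Reveal each long-range edge and its colour when it is first crossed. We must bound the probability that both walks are nice and $X_s=X'_s$. Condition on $X$ and suppose that it is nice. Call a jump of $X'$ \emph{fresh} if it reveals a new edge and this edge is red.

Suppose that $X'$ has been nice so far and is at $y$. By~\eqref{eq:apart} for both walks, the edge from at least one of $y$ and $y+e_1$ is unrevealed. So $X'$ makes a fresh jump within two steps with conditional probability at least $c_0p^2$. Hence the probability that $X'$ is nice up to time $s$ and makes no fresh jump is at most $\frac1N$.

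Now fix $i\le s$ and also condition on $X'$ up to time $i-1$. Let $D$ be the set of vertices visited so far by either walk, so $X_s\in D$ and $|D|\le2s+2$. Step $i$ is a fresh jump to a given vertex with probability at most $N^{-0.9}$, and after it only edges out of $D$ have been revealed. By Lemma~\ref{lem:fresh}(a), the probability that step $i$ is a fresh jump and $X'_s\in D$ is at most $2(s+1)^2N^{-0.9}$. Summing over $i$ gives the lemma.
\end{proof}

\begin{lemma}\label{lem:mass}
There is a constant $C_1$ such that, with $\alpha=(\log n)^{-C_1}$, whp
\begin{equation}\label{eq:mass}
\frac1N\sum_zm_s(z)\quad\ge\quad2\alpha\qquad\text{for all }s\in[t_0,3t_0].
\end{equation}
\end{lemma}

\begin{proof}
Let $M_s=\frac1N\sum_z\sum_{b\text{ blue}}H_s(z,b)$. Reveal edges and colours as they are crossed. By~\eqref{eq:apart}, nothing has been revealed about the current position of a nice trajectory. A jump from there destroys niceness only if the edge is blue or ends in a known set of polylogarithmic size. By~\eqref{eq:qcrit}, for $C_1$ large enough,
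\[
\E{M_s}\quad\ge\quad\left(1-\frac{C\log\log n}{\log n}\right)^{3t_0}\beta\quad\ge\quad4\alpha.
\]
Lemma~\ref{lem:fresh}(c) and Chebyshev's inequality show that whp $M_s\ge3\alpha$ for all $s\in[t_0,3t_0]$. Next, $H_s(z,y)-\widehat H_s(z,y)\le N^{0.6}H_s(z,y)^2$. By Lemma~\ref{lem:spread} the nonnegative variable $M_s-\frac1N\sum_zm_s(z)$ therefore has mean at most $N^{-0.2}$, and whp it is at most $\alpha$ for all such $s$.
\end{proof}

\section{Bounding the transition probabilities}\label{sec:minor}

\subsection{Gluing along the blue edges}

Let $\Omega_1\in\F$ be the event~\eqref{eq:mass}, and let $V_s=\{z:m_s(z)\ge\alpha\}$. Since $m_s\le1$, on $\Omega_1$ we have $|V_s|\ge\alpha N$ for all $s\in[t_0,3t_0]$. Moreover the measure $\nu_0=\U\widehat H_{t_0}$ has mass at least $2\alpha$, so its restriction to $\{y:\nu_0(y)\ge\alpha/N\}$ has mass at least $\alpha$. Let $\nu$ be this restriction, normalised to be a probability measure. Then $\nu_0\ge\alpha\nu$. Outside $\Omega_1$ we put $\nu=\U$.

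\begin{lemma}\label{lem:glue}
There is a high probability event $\Omega\subseteq\Omega_1$ on which, for all $s\in[t_0,3t_0]$, $z\in V_s$ and $y\in V$,
\[
P^{s+1+t_0}(z,y)\quad\ge\quad\tfrac12p\alpha^2\nu(y).
\]
\end{lemma}

\begin{proof}
Condition on $\F$ and suppose that $\Omega_1$ holds and $\nu(y)>0$. Considering trajectories whose step $s+1$ crosses a blue edge, we get $P^{s+1+t_0}(z,y)\ge pY$, where
\[
Y:=\sum_{b\text{ blue}}\widehat H_s(z,b)\,\widehat H_{t_0}(\eta(b),y).
\]
The summands are independent and lie in $[0,N^{-1.2}]$, and $Y$ has mean $m_s(z)\nu_0(y)\ge\alpha^2/N$. By~\eqref{eq:chernoff}, we have $Y\ge\frac12m_s(z)\nu_0(y)\ge\frac12\alpha^2\nu(y)$ except with probability $\exp(-\alpha^2N^{0.2}/8)$. A union bound over $s$, $z$ and $y$ concludes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:minor}}

Take $\Omega$ and $\nu$ as above and $t_1=4t_0+1$. Fix $x$ and $R\in[1,2\rho]$. Let $L\asymp\log\log n$ be the least integer with $2^L\ge(\log n)^2/(\alpha\beta)$.

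We keep a list of distinct vertices, initially $x+B(R)$. To \emph{examine} a listed vertex $b$, we reveal its colour and, if it is not blue, also $\eta(b)$. The examination succeeds if $b$ is not blue and neither $\eta(b)$ nor $\eta(b)+e_1$ is on the list. In that case we add these two vertices to the list and call them the children of $b$.

A \emph{trial} from $b_0\in x+B(R)$ examines $b_0$, then its children, and so on, through generations $0,\dots,L-1$. The vertices of generation $L$ are its \emph{leaves}, and they are not examined. The trial succeeds if it has at least $2^{L-1}$ leaves. We run trials from the vertices of $x+B(R)$ in a fixed order, with one common list, until a trial succeeds.

No vertex is examined twice, and the list never has more than $2^{L+1}|B(R)|\le(\log n)^C$ elements. By~\eqref{eq:qcrit}, each examination fails with conditional probability at most $C\log\log n/\log n$, whatever happened before. So each of the $2^L$ potential leaves of a trial is absent with probability at most $CL\log\log n/\log n$. By Markov's inequality, each trial fails with probability at most $C(\log\log n)^2/\log n$, conditionally on the earlier ones. Hence
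\begin{equation}\label{eq:trials}
\pr{\text{all trials fail}}\quad\le\quad\left(\frac{C(\log\log n)^2}{\log n}\right)^{|B(R)|}.
\end{equation}

Suppose that the trial from $b_0$ succeeds, and reveal the colours of its leaves. By~\eqref{eq:chernoff}, at least $(\log n)^2/(4\alpha)$ of them are blue, except with probability $N^{-2}$.

By Lemma~\ref{lem:green}(b), the walk from $x$ is at $\eta(b_0)$ at time $j(b_0-x)$ with probability at least $e^{-R-C\sqrt R}$. If $b'$ is a child of $b$, then one or two prescribed instructions lead from $\eta(b)$ to $\eta(b')$. So for every leaf $b$ there is a time $j_b\le CR+2L\le2t_0$, determined by $b_0$ and the place of $b$ in the tree, such that
\[
P^{j_b}(x,\eta(b))\quad\ge\quad e^{-R-C\sqrt R}p^{2L}.
\]

The blue leaves, the times $j_b$ and the sets $V_s$ are $\F$-measurable. Given $\F$, on $\Omega_1$ the events $\{\eta(b)\in V_{3t_0-j_b}\}$ for blue leaves $b$ are independent and have probability at least $\alpha$ each. With the above number of blue leaves, none of them occurs with probability at most $e^{-(\log n)^2/4}\le N^{-2}$. If one of them occurs and $\Omega$ holds, then Lemma~\ref{lem:glue} with $s=3t_0-j_b$ gives
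\[
P^{t_1}(x,y)\quad\ge\quad e^{-R-C\sqrt R}p^{2L}\cdot\tfrac12p\alpha^2\nu(y)\qquad\text{for all }y.
\]
This implies~\eqref{eq:minor}. Adding the two error terms $N^{-2}$ to~\eqref{eq:trials} proves the proposition.\qed

\section{The traps}\label{sec:trap}

We now prove Proposition~\ref{prop:trap}. Call $x$ a \emph{trap} if $\eta(y)\in x+B(\delta R)$ for all $y\in x+B(R)$. By~\eqref{eq:qcrit} each $y$ meets this condition with probability $\gtrsim(\delta R)^d/(R^d\log n)$. As $R=(1-\delta)\rho$, we get
\[
\pr{x\text{ is a trap}}\quad\ge\quad(\log n)^{-(1+o(1))|B(R)|}\quad\ge\quad N^{-1+\delta-o(1)}.
\]
The torus contains $N^{1-o(1)}$ disjoint translates of $B(R)$, and their centres are traps independently. So whp at least $N^{\delta/2}$ of the centres are traps, and one of these traps $x$ satisfies $\pi(x+B(R))\le N^{-\delta/2}$.

Start the walk at this $x$. Until it leaves $x+B(R)$, all its landing points lie in $x+B(\delta R)$. To leave, it must therefore make a displacement of norm more than $(1-\delta)R$ from a landing point without jumping. By Lemma~\ref{lem:green}(a) this happens within $t=e^{(1-3\delta)R}$ steps with probability at most
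\[
(t+1)\sum_{z\in\Z^d:\ \|z\|>(1-\delta)R}e^{-\|z\|}\quad\le\quad(t+1)e^{-(1-2\delta)R}\quad=\quad o(1).
\]
This proves Proposition~\ref{prop:trap} and completes the proof of Theorem~\ref{thm:critical}.\qed

\section{Typical starting vertices}\label{sec:typical}

To prove Theorem~\ref{thm:typical} we use Proposition~\ref{prop:minor} at a sequence of scales. Let $s\in[(\log n)^A,e^{3\rho}]$ and $R=\frac14\log s$. If $A$ is a large constant, then $t_1\le s^{1/4}$, and~\eqref{eq:minor} gives $P^{t_1}(x,\cdot)\ge s^{-1/2}\nu$ for all $x\notin S_R$.

Since $|B(R)|\gtrsim\log s$ and $s\le N^{o(1)}$, the proposition also gives $\E{|S_R|\one_\Omega}\le Ns^{-20}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:fresh}(b),
\begin{equation}\label{eq:avoid}
\E{\U P^i(S_R)\one_\Omega}\quad\le\quad(i+1)s^{-10}\qquad\text{for all }i\ge0.
\end{equation}

Given $G$, start walks $X$ and $X'$ from independent vertices with laws $\U$ and $\U P^{s^2-s}$. Couple them optimally over each block of $t_1$ steps, and keep them together once they meet at the end of a block. Whenever both begin a block outside $S_R$, they meet with probability at least $s^{-1/2}$. Conditionally on $X_0$, the law of $X'_s$ is $\U P^{s^2}$. Therefore
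\[
\Delta(s):=\frac1N\sum_x\dtv{P^s(x,\cdot)}{\U P^{s^2}}\quad\le\quad(1-s^{-1/2})^{\lfloor s/t_1\rfloor}+2\sum_{i\le s^2}\U P^i(S_R),
\]
and~\eqref{eq:avoid} yields $\E{\Delta(s)\one_\Omega}\le1/s$. By convexity we also have $\dtv{\U P^s}{\U P^{s^2}}\le\Delta(s)$.

Let $s_0=(\log n)^A$ and $s_{k+1}=s_k^2$, and let $k_*$ be the first index with $s_{k_*}>e^{3\rho}$. Then
\[
\frac1N\sum_x\dtv{P^{s_0}(x,\cdot)}{\pi}\quad\le\quad\sum_{k<k_*}\Delta(s_k)+\dtv{\U P^{s_{k_*}}}{\pi}.
\]
On $\Omega$ the sum has expectation at most $2/s_0$, and the last term is $o(1)$ whp by~\eqref{eq:mixed}. This proves Theorem~\ref{thm:typical}.\qed

\begin{remark}
The theorem also describes the stationary distribution. Whp $\pi$ is within $o(1)$ of $\U P^{s_0}$ in total variation. By Lemma~\ref{lem:fresh}(b), whp it gives mass $o(1)$ to every set of at most $N/s_0^3$ vertices.
\end{remark}

\section{Cutoff for $r<d$}\label{sec:sub}

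Throughout this section $r<d$. The weighted exploration, the bound on the weight of failed words and the use of $\U P^s$ as a proxy for $\pi$ are adapted from~\cite{BCS1}. Roots go back to Lubetzky and Sly~\cite{LS}.

\subsection{Words and roots}

A \emph{word} is a finite sequence $w=(u_1,\dots,u_k)$ of \emph{letters} in $\Z^d$, and its weight is $g(w)=\prod_ig(u_i)$. Let $W_t$ be the word formed by the $\xi_k$ with $\tau_k\le t$. For a vertex $x$ put $x[\emptyset]=x$ and $x[wu]=\eta(x[w]+u)$, and call $x[w]+u$ the \emph{source} of $wu$. Let $\ell=2t_*$. At any time $t\le\ell$ the walk from $x$ is within distance $\ell$ of $x[W_t]$.

We have $p^{|z|+1}\le g(z)\le e^{-\|z\|}$, so $\h$ and $\V$ are finite. Also $\V>0$, since $\tau_1$ is not a function of $\xi_1$. The pairs $(\tau_k-\tau_{k-1},\xi_k)$ are iid and $\E{\tau_1}=1/p$. By the central limit theorem for renewal-reward processes,
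\begin{equation}\label{eq:clt}
\frac{-\log g(W_t)-\h t}{\sqrt{\V t}}\quad\text{converges in law to a standard normal as }t\to\infty.
\end{equation}

Let $\T$ be the set of words $w$ with $g(w)\ge N^{-0.9}$ that have at most $\ell$ letters, each satisfying $|u|\le\ell$. It is closed under taking prefixes, and
\[
\sum_{w\in\T}g(w)\le\ell+1,\qquad|\T|\le N^{0.91},\qquad\pr{W_{0.8t_*}\notin\T}=o(1).
\]

\begin{definition}\label{def:explore}
The \emph{exploration from $x$} goes through $\T$ in a fixed order, with shorter words first. The empty word is \emph{clean}. A word $wu$ is skipped unless $w$ is clean. If $w$ is clean, we reveal the edge from the source of $wu$. Then $wu$ is \emph{clean} if $x[wu]$ is at distance more than $2\ell$ from $x[w']$ for every earlier clean word $w'$, and otherwise $wu$ \emph{fails}.

Let $L\asymp\log\log n$ now be the least integer with $(\max_ug(u))^L\le(\log n)^{-3}$. We call $x$ a \emph{root} if every word in $\T$ with at most $L$ letters is clean for $x$.
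\end{definition}

Words that are not skipped have distinct sources, so each of them reveals a new edge. By~\eqref{eq:qsub} there is a constant $c_1>0$ such that, given the earlier exploration, each word fails with probability at most $N^{-c_1}$. Hence $W_{0.8t_*}$ is clean for a given vertex with probability $1-o(1)$. By Markov's inequality, Lemma~\ref{lem:fresh}(b) and Cauchy--Schwarz, there are numbers $\eps_n\to0$ and a high probability event $\Omega'$ on which
\begin{align}
\frac1N\sum_z\pr{W_{0.8t_*}\text{ is not clean for }z\mid G}&\quad\le\quad\eps_n,\label{eq:clean}\\
\U P^s(D)&\quad\le\quad(\log n)^2\sqrt{|D|/N}\qquad\text{for all }s\le\ell,\ D\subseteq V.\label{eq:flat}
\end{align}

\begin{lemma}\label{lem:root}
Whp $\mathbb P_x(X_{\tau_L}\text{ is a root}\mid G)=1-o(1)$, uniformly in $x$.
\end{lemma}

\begin{proof}
Consider the $N^{o(1)}$ words with at most $2L$ letters, each satisfying $|u|\le\ell$. Starting from $x$, reveal the edges from their sources, shorter words first and each edge only once. The \emph{points} are $x$ and the endpoints of these edges, with multiplicity. By~\eqref{eq:qsub} a new point is within distance $2\ell$ of an earlier one with conditional probability at most $N^{-(1-r/d)+o(1)}$. The probability that this happens at least $2/(1-r/d)$ times is at most $N^{-2+o(1)}$. So whp it happens a bounded number of times for every $x$, which we now assume.

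Join points at distance at most $2\ell$ and call the components \emph{clusters}. By a volume bound, a new point is joined to a bounded number of existing clusters. So the number of points exceeds the number of clusters by at most a constant $M$. In particular there are at most $M$ \emph{large} clusters, meaning clusters with more than one point.

For each source $b$, draw an arc from the unique cluster within distance $\ell$ of $b$ to the cluster of $\eta(b)$. Every cluster can be reached from the cluster of $x$, and there is one arc for each point other than $x$. Hence any connected subgraph on $m$ clusters has at most $m-1+M$ arcs.

Fix a large cluster and let $\mathcal A$ be the set of clusters from which it can be reached, including itself. This set is connected, and all its members except possibly one send an arc into $\mathcal A$. So no member sends more than $M+1$ arcs into $\mathcal A$, and the other clusters send none. Since $g$ has full support, there is a constant $\sigma<1$ such that any $M+1$ letters have total weight at most $\sigma$. Thus the probability that $\tau_L\le\ell$ and the cluster of $X_{\tau_L}$ is in $\mathcal A$ is at most $\sigma^L$. It follows that with probability $1-o(1)$ we have $\tau_L\le\ell$ and no large cluster can be reached from the cluster of $z=X_{\tau_L}$.

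In that case every cluster reachable from $z$ is a single point other than $x$, and so has exactly one incoming arc. No directed cycle passes through $z$, since such a cycle could not be entered from $x$. So the part reachable from $z$ is a tree directed away from $z$. Distinct words of $\T$ with at most $L$ letters then lead from $z$ to distinct clusters, and hence $z$ is a root.
\end{proof}

\subsection{Gluing along the blue edges}

Let $\kappa=N^{-1}(\log n)^{-3}$, and let $\lambda$ be the average of $\U P^s$ over the integers $s\in[\frac13t_*,\frac23t_*]$.

\begin{proposition}\label{prop:sub}
Whp, uniformly over roots $x$ and times $t$ with $|t-t_*|\le2(\log n)^{2/3}$,
\[
\dtv{P^t(x,\cdot)}{\lambda}\quad\le\quad\pr{g(W_t)>\kappa}+o(1).
\]
\end{proposition}

\begin{proof}
Fix $x$, $t$ and an integer $k\in[\frac p3t_*,\frac{2p}3t_*]$. We modify the exploration from $x$. For a word $w$ that has more than $k$ letters and is not skipped, we first reveal the colour of its source $b_w$. If it is blue, we leave $\eta(b_w)$ unrevealed and call $w$ \emph{terminal}, so that $w$ is neither clean nor failed. Otherwise we proceed as before. The sources are still distinct, and each word still fails with conditional probability at most $N^{-c_1}$. No terminal word is a proper prefix of another.

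Let $f_w(j)$ be the probability that step $j$ is a jump and $W_j=w$. Let $\Gamma$ be an independent geometric variable on $\{1,2,\dots\}$ with parameter $\beta$. Put
\[
J:=[\tfrac14t_*,\tfrac34t_*],\qquad a(j):=\sum_{w\text{ terminal}}f_w(j),\qquad a_k(j):=\pr{\tau_{k+\Gamma}=j}.
\]
By Chebyshev's inequality $\sum_{j\in J}a_k(j)=1-o(1)$. All error terms below are uniform in $x$, $t$ and $k$.

\emph{Step 1: the gluing time.} We claim that outside an event of probability $O(N^{-2})$, if $x$ is a root then
\begin{equation}\label{eq:time}
\sum_{j\in J}|a(j)-a_k(j)|=o(1).
\end{equation}
Let $Y$ be the total weight of the failed words with more than $L$ letters. Each has weight at most $(\log n)^{-3}$. Using $e^y\le1+2y$ on $[0,1]$ and conditioning successively, we get
\[
\E{e^{(\log n)^3Y}}\quad\le\quad\prod_{w\in\T}\left(1+2N^{-c_1}(\log n)^3g(w)\right)\quad\le\quad2.
\]
So $Y\le1/\log n$ except with probability $2e^{-(\log n)^2}$. If $x$ is a root then no shorter word fails, because $k>L$.

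Give each word with more than $k$ letters a mark. This is the colour of its source if the word was processed and not skipped, and otherwise an independent colour that is blue with probability $\beta$. Then the words are marked blue independently with probability $\beta$. Let $T$ be the first time at which $W_T$ is marked blue. Splitting according to the first $k$ letters $w$ expresses $\pr{T=j\mid\text{marks}}$ as a sum of independent variables with values in $[0,g(w)]$. The sum has mean $a_k(j)$, and $\sum_wg(w)^2\le(\max_ug(u))^k\le N^{-c_2}$ for a constant $c_2>0$. By Hoeffding's inequality, outside an event of probability $N^{-2}$,
\[
|\pr{T=j\mid\text{marks}}-a_k(j)|\quad\le\quad(\log n)^{-2}\qquad\text{for all }j\in J.
\]
Given the exploration and the marks, $a(j)$ is the probability that $T=j$ and $W_j$ is terminal. If $T\in J$ and $W_T$ is not terminal, then $W_{0.8t_*}\notin\T$ or a prefix of $W_T$ has failed. This has probability at most $o(1)+Y$, which proves~\eqref{eq:time}.

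\emph{Step 2: concentration.} Let $D$ be the set of sources of terminal words, and let $Q$ be the substochastic matrix obtained from $P$ by removing the jumps from $D$. Define
\[
F_w(z,y):=\min\Big\{\kappa,\ \sum_{j\in J}f_w(j)Q^{t-j}(z,y)\Big\},\qquad\mu(y):=\frac1N\sum_{w\text{ terminal}}\sum_zF_w(z,y).
\]
Different pairs $(w,j)$ with $w$ terminal describe disjoint events, so
\[
P^t(x,y)\quad\ge\quad\sum_{w\text{ terminal}}F_w(\eta(b_w),y).
\]
Condition on the exploration and on all edges out of $V\setminus D$. This determines every $F_w$ and leaves the $\eta(b_w)$ iid and uniform. The last sum then has independent terms in $[0,\kappa]$ and mean $\mu(y)$. Apply~\eqref{eq:chernoff} with $u=\sqrt{2\kappa\mu(y)}\log n$ for each $y$, and use $\mu(V)\le1$. Except with probability $Ne^{-(\log n)^2}$ we obtain
\begin{equation}\label{eq:conc}
\sum_y\big(\mu(y)-P^t(x,y)\big)_+\quad\le\quad\sqrt{2\kappa N}\log n\quad=\quad o(1).
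\end{equation}

\emph{Step 3: the mass of $\mu$.} We claim that on $\Omega'$,
\begin{equation}\label{eq:mumass}
\mu(V)\quad\ge\quad\sum_{j\in J}a(j)-\pr{g(W_t)>\kappa}-o(1).
\end{equation}
Replacing $Q$ by $P$ in the definition of $F_w$ raises $\mu(V)$ by at most $\sum_{s\le\ell}\U P^s(D)$. This is $o(1)$ by~\eqref{eq:flat}, since $|D|\le N^{0.91}$.

Now $\sum_{j\in J}f_w(j)P^{t-j}(z,y)$ is the probability that the instructions complete $w$ at a time in $J$, and that the remaining instructions up to time $t$ lead from $z$ to $y$. Write $W_t=ww'$, and keep only the outcomes in which $g(ww')\le\kappa$ and $w'$ is clean for $z$ in the sense of Definition~\ref{def:explore}. At most one clean $w'$ has $z[w']$ within distance $\ell$ of $y$. So the kept outcomes have probability at most $g(ww')\le\kappa$, and they survive the minimum with $\kappa$.

Sum over $y$ and terminal $w$, and average over $z$. The first restriction discards at most $\pr{g(W_t)>\kappa}$. The second discards at most $\eps_n$ by~\eqref{eq:clean}, because $t-j\le0.8t_*$ and prefixes of clean words are clean. This proves~\eqref{eq:mumass}.

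\emph{Step 4: averaging over $k$.} By a union bound, whp \eqref{eq:time}, \eqref{eq:conc} and~\eqref{eq:mumass} hold for all roots $x$ and all $t$ and $k$. Since $\mu\le\sum_{j\in J}a(j)\U P^{t-j}$, they imply
\[
\sum_y\min\Big\{P^t(x,y),\ \sum_{j\in J}a_k(j)\,\U P^{t-j}(y)\Big\}\quad\ge\quad1-\pr{g(W_t)>\kappa}-o(1).
\]
By concavity we may replace $a_k$ by its average $\bar a$ over $k$. Step $j$ is a jump with probability $p$, so $\sum_ka_k(j)\le p$ and $\bar a(j)\le(3+o(1))/t_*$. By Chebyshev's inequality $\bar a$ puts mass $1-o(1)$ within distance $o(t_*)$ of $[\frac13t_*,\frac23t_*]$. Hence, if $j$ has law $\bar a$, then the law of $t-j$ is within $o(1)$ in total variation of the uniform law on that interval. We may thus replace the second measure in the display by $\lambda$, which gives the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sub}}

We have $\tau_L\le L^2$ with probability $1-o(1)$, and $g(W_t)$ is nonincreasing in $t$. Apply the strong Markov property at $\tau_L$, together with Lemma~\ref{lem:root} and Proposition~\ref{prop:sub}. Whp, for all vertices $x$ and all $t$ with $|t-t_*|\le(\log n)^{2/3}$,
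\[
\dtv{P^t(x,\cdot)}{\lambda}\quad\le\quad\pr{g(W_{t-L^2})>\kappa}+o(1).
\]
At $t=t_*+(\log n)^{2/3}$ the right side is $o(1)$ by~\eqref{eq:clt}. Averaging over $x$ with weights $\pi(x)$ gives $\dtv{\pi}{\lambda}=o(1)$. At $t=t_*+cs_*$ the right side tends to $\Phi(-c)$, and this is the required upper bound.

For the lower bound let $t=t_*+cs_*$ and $\kappa'=(\log n)^{d+6}/N$. At most $(\ell+1)/\kappa'$ words with at most $\ell$ letters have weight at least $\kappa'$. Let $D_x$ be the set of vertices within distance $\ell$ of $x[w]$ for some such $w$. Then $|D_x|\lesssim N(\log n)^{-5}$, so~\eqref{eq:flat} gives $\pi(D_x)\le\lambda(D_x)+o(1)=o(1)$ uniformly in $x$. On the other hand, \eqref{eq:clt} gives $P^t(x,D_x)\ge\pr{g(W_t)\ge\kappa'}=\Phi(-c)+o(1)$.\qed

\section{Slow mixing for $r>d$}\label{sec:super}

It remains to prove Theorem~\ref{thm:super}. Let $\gamma=\min\{r-d,1\}$ and $t=n^\gamma/(\log n)^2$. The mean length of a long-range edge is $\lesssim\sum_{k\le dn}k^{d-r}\lesssim n^{1-\gamma}\log n$.

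Erasing loops from the trajectory shows that $|X_t-X_0|$ is at most $t$ plus the total length of the distinct long-range edges crossed. If we reveal each edge when it is first crossed, then its displacement has conditional law $q$. Hence $\E{|X_t-X_0|}\lesssim tn^{1-\gamma}\log n=n/\log n$ for any fixed starting vertex.

Fix an integer $k>1/(1-\eps)$ and $k$ vertices at pairwise distance at least $\frac n{2k}$. By Markov's inequality, whp the walk from each of them is within distance $\frac n{5k}$ of its start at time $t$ with probability $1-o(1)$. These $k$ balls are disjoint, so one of them has stationary mass at most $\frac1k$. From its centre the distance to $\pi$ at time $t$ is at least $1-\frac1k-o(1)>\eps$.\qed

\begin{remark}
For $r>d$ we have proved only a lower bound, and the true exponent remains open. For $r=d$ we have not optimised the constant $A$ in Theorem~\ref{thm:typical}. We expect that order $\log n$ steps suffice from a typical vertex.
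\end{remark}

\end{document}
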